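\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{mathtools,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Dsch}{D_{\rm sch}}
\newcommand{\Don}{D_{\rm on}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\allowdisplaybreaks

\begin{document}
\title{\Large On the Capacity of Single Server Private Information Retrieval\\ with Renewable Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Prompted by the open question of how the size of side information trades off against the efficiency of single server private information retrieval (PIR), we study a user who makes an unending sequence of private requests for one of $K$ messages. Between requests the user may keep any function of the messages that fits into $S$ message lengths, but must pay to renew it. Nonlinear codes, interaction, queries that depend on the stored data, and vanishing error and leakage are all allowed. When the requests are known in advance, we find the capacity exactly for all $K$ and $S$: the optimal download per request is the lower convex envelope of $(K,0)$ and the points $\big(\frac{P(P-1)+r(r+1)}{2P},\frac{K-r}{P}\big)$, $0\le r<P\le K$. When the requests arrive online, the same formula is correct to within one message, again for all $K$ and $S$. In particular, for sublinear storage with $2S$ an integer, the online capacity is $(1+o(1))(2S+1)/K$. Previously only the order of growth was known. By making interference alignment renew itself, we also show that the optimal online download is exactly $K(1-S)$ for $S\le1/3$, and is $(K+1)/3+o(1)$ for a user who stores one message length. A second converse shows that not knowing the future requests has a strictly positive cost.
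\end{abstract}

\section{Introduction}
Private information retrieval (PIR) lets a user fetch one of $K$ messages while hiding which one \cite{CGKS}. For long messages and perfect privacy, efficiency is measured by the capacity, the largest ratio of retrieved to downloaded bits \cite{SunJafar}. With one server and no other resource, all $K$ messages must be downloaded.

Kadhe et al.\ \cite{Kadhe} found that side information breaks this barrier. Capacities have since been obtained for several prescribed forms of side information, among them a linear combination of messages \cite{HKS,LuJafar} and uncoded parts of messages under a storage limit \cite{WeiUlukus}. Lu and Jafar \cite{LuJafar} used interference alignment to settle a conjecture on private coded side information, and discovered that half of the side information can be redundant. They closed by asking for the tradeoff between the size of the side information and the efficiency of single server PIR. Reuse of side information is considered in \cite{Reusable}, and scalar linear schemes for several rounds with growing side information in \cite{Online}.

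If the form of the side information is left to the user, the tradeoff for one request soon becomes trivial. A user who holds $\sum_k u_kW_k$ for a secret random vector $\bu$ can add one to $u_\theta$, ask for the resulting sum, and subtract. This is the two-server scheme of \cite{CGKS} with one answer obtained beforehand, and it has rate $1$. However, the stored sum, called a \emph{hint}, is now spent, and the next hint must come from the same server. The cost of single server PIR is therefore the cost of \emph{renewing} side information. We study this cost directly. The user keeps $S$ message lengths between requests, and we ask for the least average download $D$ per request. The requests are either \emph{scheduled} (known in advance) or \emph{online}.

The online problem is the information theoretic version of PIR with client preprocessing \cite{PPY,CK,Piano}. Schemes with download of order $K/S$ are known \cite{Piano,WangRen}, and the constant factors are of practical concern for large messages \cite{Spider}. The closest converses are due to Ishai, Shi and Wichs \cite{ISW}, who proved a nearly tight bound between storage and bandwidth, and to Hoover, Persiano and Yeo \cite{HPY}, whose $\Omega(K/S)$ bounds also cover classes of cryptographic schemes that we do not consider. These works identify the order of growth. To our knowledge the capacity was not known, even asymptotically, for any $0<S<K$.

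\begin{table}[!t]
\caption{Optimal download per request (the reciprocal of the capacity)}
\label{tab}
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|}\hline
Storage & Scheduled requests, $\Dsch$ & Online requests, $\Don$\\\hline
All $K$ and $S$ & Exact, Thm.~\ref{thm:sch} & Between $\Dsch$ and $\Dsch+1$, Thm.~\ref{thm:on}\\\hline
$2S\in\mathbb Z$, $S=o(K)$ & $\frac{K}{2S+1}-o(1)$, Cor.~\ref{cor} & $\frac{K}{2S+1}+O(1)$, Thm.~\ref{thm:on}\\\hline
$S=\sigma K$, $K\to\infty$ & $\frac{1-\sigma^2}{2\sigma}+o(1)$, Cor.~\ref{cor} & At most one more, Thm.~\ref{thm:on}\\\hline
$S\le1/3$ & $K(1-S)$ & $K(1-S)$, Thm.~\ref{thm:third}\\\hline
$S=1/2$ & $K/2$ & $K/2+1/4-o(1)$, Thm.~\ref{thm:second}\\\hline
$S=1$, $K\ge3$ & $K/3$ & $K/3+1/3-o(1)$, Thm.~\ref{thm:second}\\\hline
\end{tabular}
\end{table}

Table \ref{tab} lists our results. The main one is the complete tradeoff for scheduled requests, which also gives the online tradeoff to within one message. For sublinear storage the answer is $K/(2S+1)$. The factor $2$ is notable. Renewing $S$ hints together costs $(K+S)/(S+1)$ per request, and a user who is \emph{given} $S$ random messages pays $\lceil K/(S+1)\rceil$ for one request \cite{Kadhe}. With a suitable design, a unit of storage does twice as much, after paying for its own renewal.

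To see how, let $S=1$. Cut the library into three stripes, each containing a third of every message, and download one stripe per round in rotation. On the stripe just received, form two hints, one for each of the next two requests. After any round the three stripes hold $2$, $1$ and $0$ hints, so the storage is three thirds of a message. Each request is served by the current stripe and by one hint on each of the other two. The download is $(K+2)/3$. An alignment in the spirit of \cite{LuJafar} then lets the stripe download answer one of the two hints as well. This gives $(K+1)/3$, which we show to be optimal up to $o(1)$.

The converse looks at a window of consecutive rounds. Privacy forces the first $m$ downloads to be spread evenly over the messages, so they supply about a fraction $mD/K$ of the $m$-th request. The rest was in storage when the window opened. Hence $S$ is at least about $\sum_m(1-mD/K)^+\approx K/(2D)$. The exact answer must also account for messages retrieved earlier in the window and for queries that depend on the storage. This leads to a linear program of the kind that describes secretary problems \cite{BJS}. Its stopping threshold turns out to be the number of symbols that the optimal scheme retains.

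Section \ref{sec:model} defines the problem and Section \ref{sec:main} presents four theorems. Their proofs occupy Sections \ref{sec:sch} to \ref{sec:second}, and Section \ref{sec:con} lists what remains open.

\emph{Notation}: We write $[a:b]=\{a,\dots,b\}$, $[b]=[1:b]$ and $X_{\mathcal I}=(X_i)_{i\in\mathcal I}$. For vectors of length $K$, $\ip{\bu}{\bx}=\sum_ku_kx_k$, and $\bu\circ\bx$ is the entrywise product. The all-ones vector is $\mathbf 1$ and the $k$-th unit vector is $\mathbf e_k$. Logarithms are to base $2$.

\section{Problem Statement}\label{sec:model}
\subsection{Schemes}
A server holds $W=(W_1,\dots,W_K)$, where $K\ge2$ and the messages are independent and uniform on $\{0,1\}^L$. In rounds $t\in[n]$ the user requests $\theta_t\in[K]$. The user has a private random tape $R$, with a finite alphabet and independent of $W$. After round $t$ the user keeps a string $Z_t$ of at most $SL$ bits. The initial string $Z_0$ may be any function of $(W,R)$ and is free. The user's state on entering round $t$ is $U_t=(R,Z_{t-1})$.

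A round consists of a bounded number of exchanges. In exchange $\ell$ the user uploads $Q_{t,\ell}$, a function of $U_t$ and the earlier exchanges of the round. The server replies with $\Delta_{t,\ell}$, a function of $W$, $Q_{t,\ell}$ and the earlier exchanges of the round. The reply belongs to a prefix-free set of binary strings determined by $Q_{t,\ell}$ and those exchanges. Let $X_t$ be the transcript of the round. From $(U_t,X_t)$ the user computes an estimate $\widehat W_t$ and the new string $Z_t$. There are two formulations.
\begin{enumerate}
\item {\bf Scheduled}: all of the user's functions may depend on $\theta=(\theta_1,\dots,\theta_n)$.
\item {\bf Online}: the functions used in round $t$ may depend on $\theta$ only through $\theta_{[t]}$, and $Z_0$ does not depend on $\theta$.
\end{enumerate}

\subsection{Capacity}
A scheme has tolerance $\epsilon$ and download cost $D$ if, for all $\theta,\theta'\in[K]^n$ and $t\in[n]$,
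\begin{align}
&\text{[Correctness]}&&\Pr\nolimits_\theta(\widehat W_t\ne W_{\theta_t})\le\epsilon,\\
&\text{[Privacy]}&&d_{\rm TV}\big(\mathrm{Law}_\theta(W,X_{[n]}),\mathrm{Law}_{\theta'}(W,X_{[n]})\big)\le\epsilon,\label{privacy}\\
&\text{[Download]}&&\mathbb E_\theta\textstyle\sum_{t,\ell}|\Delta_{t,\ell}|\le nLD.
\end{align}
A pair $(S,D)$ is achievable if there is a sequence of schemes with $n\to\infty$ and $\epsilon\to0$ whose storage and download costs tend to at most $S$ and $D$. The lengths $L$ are arbitrary. For $0\le S\le K$, let $\Dsch(S)$ and $\Don(S)$ be the least achievable $D$ in the two formulations. The capacities are $1/\Dsch(S)$ and $1/\Don(S)$.

\begin{remark}
Uploads, the tape, and working memory within a round are not charged. The server may record everything in order to attack privacy, but, as usual in PIR, it answers from the library alone.
\end{remark}

\begin{remark}\label{rmk:share}
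All schemes below have $\epsilon=0$, one exchange per round, and $L$ independent of $n$. They are linear and can be applied with the same coefficients to many symbols at once. The uploads, and the coefficients and indices that must be remembered, are then negligible compared with $L$. One download of the library produces $Z_0$, at a vanishing cost per request. Finally, running two schemes independently on two parts of every message achieves any convex combination of their costs.
\end{remark}

\section{Main Results}\label{sec:main}
\subsection{Scheduled requests}
For integers $0\le r<P\le K$, define
\begin{align}
S_{P,r}=\frac{P(P-1)+r(r+1)}{2P},\qquad D_{P,r}=\frac{K-r}{P}.
\end{align}
\begin{theorem}\label{thm:sch}
For every $K$, the function $\Dsch$ is the lower convex envelope of the point $(K,0)$ and the points $(S_{P,r},D_{P,r})$, $0\le r<P\le K$.
\end{theorem}
Theorem \ref{thm:sch} is proved in Section \ref{sec:sch}. In the optimal scheme the server repeats a fixed broadcast and the user uploads nothing. Thus interaction and secret coefficients have no value once the requests are known. The envelope has simple closed forms.

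\begin{corollary}\label{cor}
For all $K$ and $S$,
\begin{align}
\Dsch(S)\ge\frac{K}{2S+1}-\frac{2S+1}{4K}.\label{closed}
\end{align}
If $2S$ is an integer and $S(2S+1)\le K$, then $\Dsch(S)=K/(2S+1)$. For fixed $0<\sigma<1$,
\begin{align}
\lim_{K\to\infty}\Dsch(\sigma K)=\frac{1-\sigma^2}{2\sigma}.\label{limit}
\end{align}
\end{corollary}

\subsection{Online requests}
\begin{theorem}\label{thm:on}
For all $K$ and $S$,
\begin{align}
\Dsch(S)\le\Don(S)\le\Dsch(S)+1.
\end{align}
In particular, if $2S$ is an integer and $2S+1\le K$, then
\begin{align}
\frac{K}{2S+1}-\frac14\le\Don(S)\le\frac{K}{2S+1}+1.\label{onbounds}
\end{align}
\end{theorem}
Theorem \ref{thm:on} is proved in Section \ref{sec:on}. It determines the asymptotic online capacity for all sublinear storage. For example, $S\Don(S)/K\to1/2$ whenever $S\to\infty$ and $S=o(K)$. The converse holds for every $L$, including databases of single bits.

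For small storage the extra message can be avoided altogether.
\begin{theorem}\label{thm:third}
For all $K$ and $0\le S\le1/3$, we have $\Don(S)=\Dsch(S)=K(1-S)$.
\end{theorem}
Theorem \ref{thm:third} is proved in Section \ref{sec:third}. One might hope that the two capacities always agree. They do not.

\begin{theorem}\label{thm:second}
Fix $S$ such that $2S$ is a positive integer. As $K\to\infty$,
\begin{align}
\frac{K+S}{2S+1}-O(K^{-1/2})\le\Don(S)\le\frac{K+\max(S,2S-1)}{2S+1}.
\end{align}
In particular, $\Don(1/2)=K/2+1/4-O(K^{-1/2})$ and $\Don(1)=(K+1)/3-O(K^{-1/2})$.
\end{theorem}
Theorem \ref{thm:second} is proved in Section \ref{sec:second}. Since $S/(2S+1)\to1/2$ as $S\to\infty$, the constant $1$ in Theorem \ref{thm:on} cannot be replaced by any constant below $1/2$.

\section{Proof of Theorem \ref{thm:sch}}\label{sec:sch}
\subsection{Converse}\label{sec:conv}
Fix an achievable pair $(S,D)$ and a sequence of schemes for it. Choose $t_0$ uniformly from $[n-K+1]$ and a uniform permutation $\pi$ of $[K]$, independently of each other and of $(W,R)$. Let $\theta_{t_0+i-1}=\pi(i)$ for $i\in[K]$, and let all other requests be $1$. Renumber the rounds of this window as $1,\dots,K$, and write $M_i=W_{\pi(i)}$.

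All entropies are conditioned on $(t_0,\pi)$ and divided by $L$. We use finitely many information quantities, each in $[0,K]$. We pass to a subsequence along which they all converge, and let each symbol denote its limit.

Let $\cC$ be a tuple consisting of messages and of transcripts of rounds before $i$. Let $\Phi_\ell$ be the first $\ell-1$ exchanges of round $i$. We split the information in the round into a download part and an upload part,
\begin{align}
d_i(\cC)=\sum_\ell H(\Delta_{i,\ell}\mid Q_{i,\ell},\Phi_\ell,\cC),\qquad
\iota_i(\cC)=\sum_\ell I(Q_{i,\ell};W\mid\Phi_\ell,\cC).
\end{align}
Because $\Delta_{i,\ell}$ is a function of $(W,Q_{i,\ell},\Phi_\ell)$, the chain rule gives
\begin{align}
I(X_i;W\mid\cC)=d_i(\cC)+\iota_i(\cC).\label{split}
\end{align}
The quantity $d_i(\cC)$ does not increase when $\cC$ is enlarged. The next lemma contains our only use of privacy.

\begin{lemma}\label{lem:sym}
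Let $\mathcal I\subseteq[K]$ be an interval and let $\mathcal J\subseteq[K]$. Then $I(X_{\mathcal I};W\mid M_{\mathcal J})$ depends only on $|\mathcal I|$ and $|\mathcal J|$; call it $g(|\mathcal I|,|\mathcal J|)$. If $\mathcal I=[s:i-1]$, possibly empty, then $d_i(X_{\mathcal I},M_{\mathcal J})$ depends only on $|\mathcal I|$ and $|\mathcal J|$; call it $f(|\mathcal I|,|\mathcal J|)$. Moreover, $f\le D$.
\end{lemma}
\begin{proof}See the Appendix.\end{proof}

Put $\gamma(i,j)=g(i,j-1)-g(i,j)$. This equals $I(M_k;X_{\mathcal I}\mid M_{\mathcal J})$ whenever $|\mathcal I|=i$, $|\mathcal J|=j-1$ and $k\notin\mathcal J$. Since the messages are independent, $\gamma(i,j)$ is nondecreasing in $j$. Since $g(i,K)=0$,
\begin{align}
(K-j+1)\gamma(i,j)\le g(i,j-1).\label{spread}
\end{align}

The second lemma charges two things to the storage: whatever the uploads reveal about $W$, and whatever part of the request the transcript does not supply.

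\begin{lemma}\label{lem:budget}
We have $I(U_s;W)\le S$, and $I(U_s;W\mid\cC)$ does not increase when a message is added to $\cC$. If $s\le i$ and $\cC$ contains $X_{[s:i-1]}$, then
\begin{align}
I(U_s;W\mid\cC,X_i,M_i)\le I(U_s;W\mid\cC)-\iota_i(\cC)-H(M_i\mid\cC,X_i).
\end{align}
\end{lemma}
\begin{proof}
The first claim holds because $R$ is independent of $W$ and the stored string has at most $SL$ bits. For any $U,V,\cC$, the chain rule gives
\begin{align}
I(U;W\mid\cC,V)-I(U;W\mid\cC)&=I(U;V\mid W,\cC)-I(U;V\mid\cC)\label{id1}\\
&=I(V;W\mid U,\cC)-I(V;W\mid\cC).\label{id2}
\end{align}
If $V$ is a function of $(W,\cC)$, the change is $-I(U;V\mid\cC)\le0$ by \eqref{id1}. This proves the second claim.

Now take $U=U_s$ and add the uploads and answers of round $i$ to the conditioning one at a time. Each upload is a function of $U_s$ and the current conditioning. By \eqref{id2}, the uploads together lower the mutual information by $\iota_i(\cC)$. The answers do not raise it, by \eqref{id1}. Adding $M_i$ lowers it by $I(U_s;M_i\mid\cC,X_i)$. By Fano's inequality this equals $H(M_i\mid\cC,X_i)$ in the limit, because $(U_s,\cC,X_i)$ determines $\widehat W_i$.
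\end{proof}

For $m\in[K]$, define
\begin{align*}
c_m=\gamma(m,m),\quad G_m=g(m,m),\quad d_m=f(m-1,m-1),\quad\iota_m=\iota_m(X_{[m-1]},M_{[m-1]}),
\end{align*}
and $G_0=0$. These satisfy $d_m\le D$ and
\begin{align}
0\le I(U_1;W\mid X_{[p]},M_{[p]})&\le S-\sum_{m=1}^p(1-c_m+\iota_m),&&0\le p\le K,\label{A}\\
G_m+c_m=g(m,m-1)&=G_{m-1}+d_m+\iota_m,&&1\le m\le K,\label{B}\\
m\,d_{m+1}&\le G_m,&&0\le m<K.\label{C}
\end{align}
Here \eqref{A} is Lemma \ref{lem:budget} applied $p$ times, and \eqref{B} follows from \eqref{split}. For \eqref{C}, \eqref{split} gives $G_m\ge\sum_{i=1}^mf(i-1,m)\ge mf(m,m)$.

We now solve this system, one slope at a time.

\begin{lemma}\label{lem:line}
Let $0<\mu\le K$ and $r=\lceil\mu\rceil-1$. Suppose $P\in[r+1:K]$ and $w\in[0,1]$ satisfy
\begin{align}
\sum_{m=r+1}^{P-1}m+wP=\mu(K-r).\label{Pw}
\end{align}
Then $S+\mu D\ge P-1+w$.
\end{lemma}
\begin{proof}
Let $w_m=1$ for $m<P$ and $w_P=w$. A convex combination of \eqref{A} for $p=P-1$ and $p=P$ gives $S\ge P-1+w-\sum_{m\le P}w_m(c_m-\iota_m)$. It therefore suffices to prove
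\begin{align}
\sum_{m=1}^Pw_m(c_m-\iota_m)\le\mu D.\label{goal}
\end{align}
Let $F_m=g(m,m-1)/m$. By \eqref{spread}, \eqref{B} and \eqref{C},
\begin{align}
\frac{c_m}{m}\le\frac{F_m}{K-m+1},\qquad
F_{m+1}\le\frac{G_m}{m}+\frac{\iota_{m+1}}{m+1}=F_m-\frac{c_m}{m}+\frac{\iota_{m+1}}{m+1}.\label{F}
\end{align}
Define $\beta_P=0$ and $\beta_m=\frac1{K-m}\sum_{j=m+1}^Pjw_j$ for $r\le m<P$. Then $\beta_r=\mu$, and
\begin{align}
\beta_{m-1}=\beta_m+\frac{mw_m-\beta_m}{K-m+1},\qquad r<m\le P.\label{beta}
\end{align}
We claim that
\begin{align}
\beta_m\le\beta_{m-1}\le mw_m,\qquad r<m\le P.\label{mono}
\end{align}
For $m=P$ this is immediate. For $m<P$, \eqref{beta} gives $(K-m)(\beta_{m-1}-\beta_m)=m-\beta_{m-1}$. So the claim follows by induction upward from $\beta_r=\mu\le r+1$.

Next we show, by induction downward from $m=P$, that
\begin{align}
\sum_{j=m}^Pw_j(c_j-\iota_j)\le\beta_{m-1}F_m-w_m\iota_m,\qquad r<m\le P.\label{tail}
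\end{align}
For $m<P$, the terms with $j>m$ sum to at most
\begin{align*}
\beta_mF_{m+1}-w_{m+1}\iota_{m+1}\le\beta_m\Big(F_m-\frac{c_m}{m}\Big),
\end{align*}
by \eqref{F} and $\beta_m\le(m+1)w_{m+1}$. For $m=P$ there are no such terms and $\beta_P=0$, so the last bound still holds. Adding the term $j=m$ gives at most
\begin{align*}
\beta_mF_m+(mw_m-\beta_m)\frac{c_m}{m}-w_m\iota_m\le\beta_{m-1}F_m-w_m\iota_m,
\end{align*}
by \eqref{mono}, \eqref{F} and \eqref{beta}. This proves \eqref{tail}.

Take $m=r+1$ in \eqref{tail}, and use \eqref{B} and $\mu\le(r+1)w_{r+1}$. The terms of \eqref{goal} with $m>r$ then sum to at most $\mu(G_r+d_{r+1})/(r+1)$. By \eqref{B}, those with $m\le r$ sum to $\sum_{m\le r}d_m-G_r\le rD-G_r$. The total is at most
\begin{align*}
rD-\Big(1-\frac{\mu}{r+1}\Big)G_r+\frac{\mu\,d_{r+1}}{r+1}\le rD+(\mu-r)d_{r+1}\le\mu D,
\end{align*}
where we used \eqref{C} and $r<\mu\le r+1$.
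\end{proof}

For each $\mu\in(0,K]$ a solution of \eqref{Pw} exists. Indeed, its left side takes every value from $0$ to $\sum_{m=r+1}^Km$, and this sum is at least $(r+1)(K-r)\ge\mu(K-r)$. For such a solution,
\begin{align*}
S_{P,r}+\mu D_{P,r}=\frac{P(P-1)+r(r+1)}{2P}+\frac{P(P-1)-r(r+1)+2wP}{2P}=P-1+w.
\end{align*}
Thus the minimum of $S+\mu D$ over the points of Theorem \ref{thm:sch} is a lower bound for every achievable pair. For $\mu=K$ the lemma reads $S+KD\ge K$. Hence the same conclusion holds for $\mu>K$, with the point $(K,0)$. Every supporting line of the envelope is therefore a valid bound, and the converse follows.

\subsection{Achievability}
Storing everything achieves $(K,0)$. By Remark \ref{rmk:share}, it remains to achieve $(S_{P,r},D_{P,r})$.

Write each message as $P$ symbols of $\mathbb F_q$, where $q\ge K$ is a power of two. Stripe $j\in[P]$ is the vector $\bx\in\mathbb F_q^K$ formed by the $j$-th symbols. It is \emph{refreshed} in the rounds $t\equiv j\pmod P$. Just before a refresh, the user holds $r$ entries of $\bx$. As in the MDS scheme of \cite{Kadhe}, the server sends $\bx$ multiplied by a fixed $(K-r)\times K$ Vandermonde matrix, and the user recovers all of $\bx$.

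After the refresh in round $t$, the user keeps $P-1$ entries, including those indexed by $\theta_{t+1},\dots,\theta_{t+P-1}$. After each later round $t+i$, $i<P$, the user deletes one entry that is not needed for the remaining $P-1-i$ requests, unless only $r$ entries are left. So every request is served, $r$ entries are available at the next refresh, and $\max(P-1-i,r)$ entries are held after round $t+i$. The initial storage is set as if the scheme had already been running.

At any time the $P$ stripes are in the $P$ different phases $i\in[0:P-1]$. The storage is therefore
\begin{align}
\frac1P\sum_{i=0}^{P-1}\max(P-1-i,r)=S_{P,r},\label{storage}
\end{align}
and the download is $(K-r)/P$. The transcript does not depend on the requests, so the scheme is private. \hfill$\square$

\subsection{Proof of Corollary \ref{cor}}
For $(S,D)=(S_{P,r},D_{P,r})$, put $x=(2S+1)/(2K)$. Then
\begin{align*}
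x+D\ge\frac{P^2+(K-r)^2+K^2}{2PK}\ge\frac{\sqrt{P^2+(K-r)^2}}{P}=\sqrt{1+D^2}.
\end{align*}
This gives $D\ge(1-x^2)/(2x)$, which is \eqref{closed}. The point $(K,0)$ also satisfies \eqref{closed}. The right side of \eqref{closed} is convex in $S$, so the bound holds on the whole envelope.

If $P=2S+1\ge2$ and $P(P-1)\le2K$, apply Lemma \ref{lem:line} with $\mu=P(P-1)/(2K)$ and $r=w=0$. It gives $D\ge K/P$, which $(S_{P,0},D_{P,0})$ attains. For $S=0$, use $\mu=1/K$ and $P=w=1$.

Finally, if $P/K\to2\sigma/(1+\sigma^2)$ and $r/P\to\sigma$, then $S_{P,r}/K\to\sigma$ and $D_{P,r}\to(1-\sigma^2)/(2\sigma)$. Together with \eqref{closed}, the monotonicity of $\Dsch$ and the continuity of the limit in $\sigma$, this proves \eqref{limit}. \hfill$\square$

\section{Proof of Theorem \ref{thm:on}}\label{sec:on}
An online scheme is also a scheduled scheme, which gives the lower bound. For the upper bound it suffices to achieve $(S_{P,r},D_{P,r}+1)$ online.

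Use the stripes and refresh times of Section \ref{sec:sch}. Let $\bu_t$ be independent uniform vectors in $\mathbb F_q^K$ taken from the tape, and let $\bv_t=\bu_t+\mathbf e_{\theta_t}$. A stripe $\bx$ that is refreshed in round $t$ is handled as follows.
\begin{enumerate}
\item In round $t$ the user learns $\bx$ and stores the hints $\ip{\bu_{t+i}}{\bx}$, $i\in[P-1]$.
\item In round $t+i$, $i\in[P-1]$, the user downloads $\ip{\bv_{t+i}}{\bx}$ and subtracts the hint to obtain $x_{\theta_{t+i}}$. The hint is deleted. If $i\ge P-r$, the downloaded symbol is stored in its place.
\item In round $t+P$ the user holds $\ip{\bv_{t+i}}{\bx}$ for $P-r\le i<P$. The user extends a basis of the span of these $r$ vectors to a basis of $\mathbb F_q^K$ with unit vectors, by a fixed rule. Downloading the corresponding entries reveals $\bx$ again.
\end{enumerate}
The scheme starts as if $P$ dummy requests had already been served.

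After round $t+i$ the stripe occupies $\max(P-1-i,r)$ symbols, so the storage is given by \eqref{storage}. Each of the $r$ vectors in step 3 lies in the span of the earlier ones with probability at most $1/q$. The expected download per round is therefore at most
\begin{align*}
\frac{(K-r+r/q)+(P-1)}{P}\le D_{P,r}+1\qquad\text{for }q\ge r.
\end{align*}
All queries are functions of the vectors $\bv_t$. For every request sequence these are independent, uniform, and independent of $W$. Hence privacy is perfect.

The bounds \eqref{onbounds} follow from \eqref{closed} and the point $(S_{P,0},D_{P,0})$ with $P=2S+1$. \hfill$\square$

\begin{remark}
Nothing that the server sees before round $t$ depends on $\bu_t$. So this scheme, like the two that follow, remains private when each request is chosen after observing the earlier transcripts.
\end{remark}

\section{Proof of Theorem \ref{thm:third}}\label{sec:third}
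Lemma \ref{lem:line} with $\mu=1/K$ and $P=w=1$ gives $D\ge K(1-S)$. Since $(0,K)$ is achievable, it remains to achieve $(1/3,2K/3)$ online.

As in \cite{LuJafar}, the user downloads a part of each message separately. The parts of the undesired messages align with the stored sum, and the part of the desired message does not. In addition, the download must now contain a new secret sum for the next round.

Let each message have three bits, and let $\bx_0,\by_0,\bz_0\in\mathbb F_2^K$ be the stripes. Let $\bu_t$ be independent and uniform in $\mathbb F_2^K$, and let $\bv_t=\bu_t+\mathbf e_{\theta_t}$. Define
\begin{align}
\bx_t=\bx_{t-1}+\bv_t\circ\by_{t-1},\qquad\by_t=\bz_{t-1},\qquad\bz_t=\by_{t-1}.
\end{align}
This map is invertible in each coordinate, so the $k$-th entries of $\bx_t,\by_t,\bz_t$ determine $W_k$. The user enters round $t$ with the single bit
\begin{align}
Z_{t-1}=\ip{\mathbf1}{\bx_{t-1}}+\ip{\bu_t}{\by_{t-1}},
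\end{align}
and downloads $\bx_t$ and $\by_t$ by uploading their coefficients. Then
\begin{align*}
\ip{\mathbf1}{\bx_t}-Z_{t-1}=\ip{\bv_t-\bu_t}{\by_{t-1}}=z_{t,\theta_t}.
\end{align*}
Thus the user recovers $W_{\theta_t}$, and can compute $Z_t$ from the download. The queries are functions of the independent uniform vectors $\bv_t$, so privacy is perfect. The storage is $1/3$ and the download is $2K/3$. \hfill$\square$

\section{Proof of Theorem \ref{thm:second}}\label{sec:second}
Throughout this section $P=2S+1\ge2$.

\subsection{Converse}
We keep the notation of Section \ref{sec:conv}, now for online schemes with $D=\Don(S)\le K/P+1$. We assume that $K$ is large, and implied constants depend only on $P$. The idea is that an online user's storage cannot consist of the coming requests. It must instead be common information between past and future downloads, and this makes the downloads redundant.

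First we show that the inequalities of Section \ref{sec:conv} are nearly tight. Let
\begin{align*}
\tau_i=\sum_{m=i+1}^P\Big(1-\frac mP\Big)=\frac{(P-i)(P-i-1)}{2P},\qquad\text{so that }\tau_0=S.
\end{align*}
For $m\le P$, \eqref{A} and \eqref{B} give $g(m,m-1)\le mD+S\le mK/P+O(1)$. Then \eqref{spread} gives $c_m\le m/P+O(1/K)$. On the other hand, \eqref{A} with $p=P$ says that $\sum_{m\le P}(m/P-c_m+\iota_m)\le0$. Therefore
\begin{align}
c_m=\frac mP+O(1/K),\qquad\iota_m=O(1/K),\qquad m\in[P].\label{tight}
\end{align}
For $m\le j\le K$, the monotonicity of $\gamma$ gives $g(m,j-1)\le g(m,m-1)-(j-m)c_m$. With \eqref{spread} and \eqref{tight}, this yields
\begin{align}
c_m\le\gamma(m,j)\le\frac mP+O\Big(\frac1{K-j+1}\Big),\qquad m\in[P],\ m\le j\le K.\label{gam}
\end{align}

\begin{lemma}\label{lem:red}
Let $m,m'\ge1$, $\ell=m+m'\le P$ and $P\le j\le K-4P$. Then
\begin{align}
g(\ell,j)\le g(m,j)+g(m',j)-\frac{mm'}{P}+O\Big(\frac1{K-j}\Big).
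\end{align}
\end{lemma}
\begin{proof}
Let $\Gamma$ consist of the last $j-\ell$ of the messages $M_1,\dots,M_K$; none of these is among $M_{[2P]}$. Put
\begin{align*}
\cC=(M_{[\ell]},\Gamma),\quad A=X_{[m]},\quad B=X_{[m+1:\ell]},\quad U=U_{m+1},\quad\Psi(\cdot)=I(U;W\mid\cdot\,).
\end{align*}
Since $B$ is a function of $(U,W)$, \eqref{id2} gives
\begin{align*}
I(B;W\mid\cC')=H(B\mid U,\cC')+\Psi(\cC')-\Psi(\cC',B)
\end{align*}
for any $\cC'$. Take $\cC'=(\cC,A)$ and $\cC'=\cC$, and use $H(B\mid U,\cC,A)\le H(B\mid U,\cC)$. We obtain
\begin{align}
g(\ell,j)-g(m,j)-g(m',j)&=I(B;W\mid\cC,A)-I(B;W\mid\cC)\notag\\
&\le\Psi(\cC,A)+\Psi(\cC,B)-\Psi(\cC,A,B)-\Psi(\cC).\label{four}
\end{align}
We bound these four terms, writing $\delta$ for any $O(1/(K-j))$ quantity.

The state $U$ is a function of $(U_1,A)$. So Lemmas \ref{lem:sym} and \ref{lem:budget}, with \eqref{tight}, give
\begin{align*}
\Psi(\cC,A)&\le I(U_1;W\mid A,M_{[m]})\le S-\sum_{i\le m}(1-c_i)\le\tau_m+\delta,\\
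\Psi(\cC,B)&\le I(U;W\mid B,M_{[m+1:\ell]})\le S-\sum_{i\le m'}(1-c_i)\le\tau_{m'}+\delta.
\end{align*}
For lower bounds, apply Lemma \ref{lem:budget} with $s=m+1$ to the subsequent rounds, and use the nonnegativity of mutual information and \eqref{gam}:
\begin{align*}
\Psi(\cC,A,B)&\ge\sum_{i=\ell+1}^PH(M_i\mid X_{[i]},M_{[i-1]},\Gamma)=\sum_{i=\ell+1}^P\big(1-\gamma(i,j-\ell+i)\big)\ge\tau_\ell-\delta,\\
\Psi(M_{[m]},\Gamma)&\ge\sum_{i=1}^PH(M_{m+i}\mid X_{[m+1:m+i]},M_{[m+i-1]},\Gamma)\\
&=\sum_{i=1}^P\big(1-\gamma(i,j-m'+i)\big)\ge\tau_0-\delta.
\end{align*}
By \eqref{id1}, $\Psi(\cC)=\Psi(M_{[m]},\Gamma)-I(U;M_{[m+1:\ell]}\mid M_{[m]},\Gamma)$.

We now use that the scheme is online. The state $U$ depends on $\pi$ only through $\pi(1),\dots,\pi(m)$. Hence every block of $m'$ messages outside $(M_{[m]},\Gamma)$ has the same mutual information with $U$, given $(M_{[m]},\Gamma)$. There are at least $\lfloor(K-j)/P\rfloor$ disjoint blocks. They are independent, so these mutual informations sum to at most $\Psi(M_{[m]},\Gamma)\le S$. Each is therefore $O(1/(K-j))$, and $\Psi(\cC)\ge\tau_0-\delta$.

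The lemma follows from \eqref{four}, because $\tau_m+\tau_{m'}-\tau_\ell-\tau_0=-mm'/P$.
\end{proof}

We use Lemma \ref{lem:red} at two scales. First take $j=P$. We have
\begin{align*}
g(1,P)\le g(1,0)-Pc_1=d_1+\iota_1-Pc_1\le D-1+O(1/K).
\end{align*}
Adding one round at a time gives, for $m\le P$,
\begin{align*}
g(m,P)\le m(D-1)-\frac{m(m-1)}{2P}+O(1/K).
\end{align*}
Let $k=\lceil\sqrt K\rceil$. By \eqref{gam}, $g(m,K-k)\le g(m,P)-(K-k-P)c_m$. With \eqref{tight}, this gives
\begin{align}
g(m,K-k)\le mD-Kc_m+\frac{km}{P}-\frac{m(m-1)}{2P}+O(K^{-1/2}).\label{small}
\end{align}

By \eqref{A} with $p=P-1$, we have $\sum_{m<P}c_m\ge(P-1)/2$. So there are $m,m'\ge1$ with $m+m'=P$ and $c_m+c_{m'}\ge1$. Now apply Lemma \ref{lem:red} with $j=K-k$, followed by \eqref{small}:
\begin{align*}
kc_P\le g(P,K-k)&\le PD-K+k-\frac{m(m-1)+m'(m'-1)+2mm'}{2P}+O(K^{-1/2})\\
&=PD-K+k-S+O(K^{-1/2}).
\end{align*}
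Since $kc_P=k-O(K^{-1/2})$, we conclude that $PD\ge K+S-O(K^{-1/2})$.

\subsection{Achievability}
Write each message as $P$ symbols of $\mathbb F_4$, and call the stripes $\bx_{1-P},\dots,\bx_0$. Fix $\omega\in\mathbb F_4\setminus\{0,1\}$. Let $\bu_t$ be independent and uniform in $(\mathbb F_4^\times)^K$. Let $\bv_t$ be $\bu_t$ with its $\theta_t$-th entry multiplied by $\omega$, and let $\bv_0=\mathbf1$. For every request sequence, $\bv_1,\bv_2,\dots$ are independent and uniform in $(\mathbb F_4^\times)^K$. All queries will be functions of these vectors, so privacy is perfect.

\emph{Case $P\ge3$.} Define
\begin{align}
\bx_t=\bv_t\circ\bx_{t-1}+\bv_{t-1}\circ\bx_{t-P}.\label{rec}
\end{align}
The entries of $\bv_{t-1}$ are nonzero. By induction, the $k$-th entries of $\bx_t,\dots,\bx_{t-P+1}$ determine $W_k$. For $i\in[P-1]$, let
\begin{align*}
h_{t,i}=\ip{\bu_t}{\bx_{t-i}},\qquad y_{t,i}=\ip{\bv_t}{\bx_{t-i}}.
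\end{align*}
The difference $y_{t,i}-h_{t,i}$ is a known nonzero multiple of $x_{t-i,\theta_t}$.

In round $t$ the user downloads $\bx_t$ and $y_{t,2},\dots,y_{t,P-1}$. The user then computes the new hints $h_{t+i,i}$, $i\in[P-1]$, and keeps each hint until its round. The one exception is that $h_{t+1,1}$ is stored as the single symbol $h_{t+1,1}+y_{t,P-1}$. By \eqref{rec},
\begin{align*}
\ip{\mathbf1}{\bx_t}-(h_{t,1}+y_{t-1,P-1})=y_{t,1}-h_{t,1},
\end{align*}
so $y_{t,1}$ need not be downloaded. The user obtains $x_{t-i,\theta_t}$ for all $i\in[0:P-1]$, and hence $W_{\theta_t}$. The initial storage contains the symbols that rounds $t\le0$ would have left.

The storage is $\frac1P\sum_{i<P}i=S$. The download is $(K+P-2)/P=(K+2S-1)/(2S+1)$.

\emph{Case $P=2$.} In an odd round, set $\bx_t=\bx_{t-2}$, download $\bx_t$ and $y_{t,1}$, decode with the hint $h_{t,1}$, and store $h_{t+1,1}+y_{t,1}$. In an even round, define $\bx_t$ by \eqref{rec}, download only $\bx_t$, decode by alignment as above, and store $h_{t+1,1}$. The storage is $1/2$ and the average download tends to $(K+1/2)/2$. \hfill$\square$

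\section{Conclusion}\label{sec:con}
Once the user may choose the side information and must pay to renew it, single server PIR has a simple fundamental limit. Storage of $S$ message lengths divides the download by about $2S+1$, and no nonlinear or interactive scheme does better. Theorem \ref{thm:sch} gives the exact tradeoff for scheduled requests.

For online requests and $1/3<S<K$, we have not found the exact capacity. The remaining gap is at most one message, and it vanishes as $K\to\infty$ for $S=1/2$ and $S=1$. It matters most when $S$ is proportional to $K$, where the download itself is bounded. Closing it may require alignments that answer several hints at once. It is also open whether the constant $1/2$ in $SD/K$ can be attained online with messages of a single bit, and what the corresponding tradeoff is with several servers.

\appendix[Proof of Lemma \ref{lem:sym}]
We first work with one scheme, with entropies in bits. Fix a set $\mathcal K\subseteq[K]$ and an interval $\mathcal I$ of rounds. Consider $H(W\mid X_{\mathcal I},W_{\mathcal K})$ and $d_t(X_{\mathcal I},W_{\mathcal K})$, where $t$ is the round that follows $\mathcal I$. We show that each changes by at most
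\begin{align*}
\eta=\log\frac1{1-\epsilon}+\epsilon\Big(KL+\log\frac1\epsilon\Big)
\end{align*}
when the request sequence is changed. If $\epsilon=0$ they do not change at all, so let $0<\epsilon<1$.

Each quantity is the minimum of $\mathbb E[-\log\kappa]$ over a class of probability assignments $\kappa$. For the first, $\kappa$ ranges over the conditional distributions of $W$ given $(X_{\mathcal I},W_{\mathcal K})$. For the second, it ranges over the products
\begin{align*}
\prod_\ell\kappa_\ell(\Delta_{t,\ell}\mid Q_{t,\ell},\Phi_\ell,X_{\mathcal I},W_{\mathcal K}),
\end{align*}
that is, over randomized strategies for answering the uploads one after another. Both classes are convex; in the second case, one may choose between two strategies at random at the start.

Each class also has a member $\kappa_0$ that is at least $2^{-KL}$ on every outcome that can occur. In the first case, take the uniform distribution. In the second, answer from an independent uniform library, which coincides with the true one with probability $2^{-KL}$.

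Let $\kappa$ be optimal for one request sequence, and put $\kappa'=(1-\epsilon)\kappa+\epsilon\kappa_0$. On every outcome that can occur,
\begin{align*}
-\log\kappa'\le-\log\kappa+\log\frac1{1-\epsilon},\qquad0\le-\log\kappa'\le KL+\log\frac1\epsilon.
\end{align*}
By \eqref{privacy}, the expectation of $-\log\kappa'$ under any other request sequence exceeds the first minimum by at most $\eta$. This proves the claim.

Since $L\ge1$, we have $\eta/L\to0$. Also, $I(X_{\mathcal I};W\mid W_{\mathcal K})=(K-|\mathcal K|)L-H(W\mid X_{\mathcal I},W_{\mathcal K})$. So the limits in the lemma are unchanged if the transcripts are generated by the fixed request sequence $(1,\dots,1)$, while still $M_i=W_{\pi(i)}$.

In that experiment $\pi(\mathcal J)$ is a uniform subset of size $|\mathcal J|$, independent of $(t_0,W,X_{[n]})$. Hence only the size of $\mathcal J$ matters. Each quantity is an average over $t_0$ of normalized terms in $[0,K]$. Moving the interval within the window changes this average by at most $K^2/(n-K+1)$, which tends to $0$. Hence only the length of $\mathcal I$ matters.

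Finally, the answers are prefix-free, so $H(\Delta_{t,\ell}\mid Q_{t,\ell},\Phi_\ell)\le\mathbb E|\Delta_{t,\ell}|$. Averaging over $t_0$ bounds $f$ by $n/(n-K+1)$ times the download cost of the scheme. In the limit, $f\le D$. \hfill$\square$

\end{document}
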